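\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\SMod}{\mathrm{SMod}}
\newcommand{\Conf}{\mathrm{Conf}}

\numberwithin{equation}{section}

\title[Symmetric mapping class groups with no finite presentation]{Symmetric mapping class groups with no finite presentation and coverings with four branch points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57K20, 57M12, 20F05, 20F36, 20J05}

\begin{document}

\begin{abstract}
The symmetric mapping class group of a finite branched covering of surfaces consists of the mapping classes of the total surface which have fiber-preserving representatives. It is always finitely generated, and it is finitely presented when the covering is regular. We prove that in every genus $g\geq 2$ there is a symmetric mapping class group with no finite presentation. More precisely, for every $1\leq m\leq 2g-2$ there is one of type $F_m$ which is not of type $FP_{m+1}$. We also prove that every symmetric mapping class group in genus $g\geq 2$ is that of a covering of the 2-sphere with only four branch points. In particular, this holds for the whole mapping class group.
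\end{abstract}

\maketitle

\section{Introduction}

We write $\Sigma_g$ for the closed connected oriented surface of genus $g$. For such a surface $X$ and a finite subset $\B$ of $X$, the \textit{mapping class group} $\Mod(X,\B)$ consists of the orientation-preserving self-homeomorphisms of $X$ which preserve $\B$, up to isotopy relative to $\B$. Put $\Mod_g=\Mod(\Sigma_g,\emptyset)$. By a \textit{covering} we mean an orientation-preserving branched covering map $p\colon \Sigma_g\to X$ of finite degree, regular or not. Its set of branch points is denoted by $\B(p)\subset X$.

An orientation-preserving self-homeomorphism $\varphi$ of $\Sigma_g$ is \textit{symmetric} for $p$ if $p\circ\varphi=\bar\varphi\circ p$ for a self-homeomorphism $\bar\varphi$ of $X$. We then call $\varphi$ a \textit{lift} of $\bar\varphi$, and $\bar\varphi$ the \textit{projection} of $\varphi$. The classes of the symmetric homeomorphisms form the \textit{symmetric mapping class group} $\SMod(p)\subset\Mod_g$. The classes of their projections form the \textit{liftable mapping class group} $\LMod(p)$, which has finite index in $\Mod(X,\B(p))$. The covering transformations give a finite normal subgroup $D(p)$ of $\SMod(p)$, and taking lifts defines a surjective homomorphism
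\[
\lambda_p\colon \LMod(p)\longrightarrow \SMod(p)/D(p).
\]
Hence $\SMod(p)$ is finitely generated for every covering $p$.

When $p$ is regular and $g\geq 2$, the map $\lambda_p$ is an isomorphism by the work of Birman and Hilden~\cite{BH2} and Maclachlan and Harvey~\cite{MH}. Winarski~\cite{Winarski} extended this to the coverings in which every preimage of a branch point is ramified; see the survey~\cite{MW}. In all of these cases $\SMod(p)$ is finitely presented, and much work has gone into finding presentations and generators. Birman and Hilden~\cite{BH1} treated the hyperelliptic covering. For the balanced superelliptic coverings, Ghaswala and Winarski~\cite{GW} presented $\LMod(p)$, and Hirose and Omori~\cite{HO} presented $\SMod(p)$. Other abelian coverings are studied in~\cite{DKRT,Kapari}.

When $p$ is irregular, $\lambda_p$ may have a large kernel. The classical example is the simple 3-fold covering $\Sigma_g\to\Sigma_0$, which has $2g+4$ branch points. Hilden~\cite{Hilden} showed that its symmetric mapping class group is all of $\Mod_g$, and Birman and Wajnryb~\cite{BW} gave finitely many normal generators for the kernel. So this symmetric mapping class group is also finitely presented.

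In this paper, we show that finite presentations do not exist in general. Recall that a group is \textit{of type $F_m$} if it has a classifying space with finite $m$-skeleton. Type $F_1$ means finitely generated, type $F_2$ means finitely presented, and type $F_m$ implies the homological condition $FP_m$. Our first result is the following.

\begin{thm}\label{thm_finiteness}
For $g\geq 2$ and $1\leq m\leq 2g-2$, there exists a covering $P\colon\Sigma_g\to\Sigma_0$ with exactly four branch points such that $\SMod(P)$ is of type $F_m$ and is not of type $FP_{m+1}$. In particular, for every $g\geq 2$, the group $\Mod_g$ contains a symmetric mapping class group which is not finitely presented.
\end{thm}

Neither the genus nor the number of branch points can be lowered. Every finitely generated subgroup of $\Mod_1\cong \mathrm{SL}_2(\Z)$ is virtually free, and a covering of $\Sigma_0$ with at most three branch points has a finite symmetric mapping class group. Theorem~\ref{thm_general} gives such examples inside every balanced superelliptic mapping class group with at least six branch points. By Corollary~\ref{cor_kernel}, the kernel of $\lambda_P$ need not have finitely many normal generators, and need not be generated by periodic and reducible elements.

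Our second result says that coverings with four branch points already give all symmetric mapping class groups.

\begin{thm}\label{thm_four}
For $g\geq 2$,
\begin{enumerate}
\item for every covering $p\colon\Sigma_g\to X$, there exists a covering $P\colon\Sigma_g\to\Sigma_0$ with exactly four branch points such that $\SMod(P)=\SMod(p)$,
\item there exists a covering $P\colon\Sigma_g\to\Sigma_0$ of degree $6g+12$ with exactly four branch points such that $\SMod(P)=\Mod_g$.
\end{enumerate}
\end{thm}

Part (2) is Hilden's theorem with the least possible number of branch points. It implies that all mapping classes of $\Sigma_g$ are affine for a single square-tiled flat structure (Corollary~\ref{cor_affine}).

To prove the theorems, we place branch points of a given covering in one fiber of a rational function and compose the two maps. The symmetric mapping class group of the composition is then governed by the braids which that fiber traces out. For Theorem~\ref{thm_finiteness} we choose the function so that these braids form the kernel of a homomorphism from a braid group onto $\Z$, and we use Belyi's theorem to reduce the number of branch points to four.

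Several ingredients have earlier sources. Kernels of homomorphisms to abelian groups are a standard source of groups with prescribed finiteness properties~\cite{BB}. Dimca, Papadima, and Suciu~\cite{DPS} realized such kernels by fibers of holomorphic maps, and Zaremsky~\cite{Zaremsky} found kernels of each possible finiteness type in the pure braid groups. What is new in Theorem~\ref{thm_finiteness} is that groups of this kind occur as symmetric mapping class groups. Belyi's theorem was combined with coverings with four branch points by Diaz, Donagi, and Harbater~\cite{DDH}, and by Ellenberg and McReynolds~\cite{EM} in terms of square-tiled surfaces; these papers concern $\LMod$ rather than its image. Our coverings are compositions, and we do not know whether Theorem~\ref{thm_finiteness} holds for coverings with primitive monodromy group.

The paper is arranged in the following way. Section~\ref{section_prelim} collects basic facts on lifts and braids, and states the theorems which we quote. In Section~\ref{section_braid}, we determine the finiteness properties of a subgroup of a braid group (Proposition~\ref{prop_K}) and show that one moving fiber traces out the whole subgroup (Proposition~\ref{prop_pencil}). In Section~\ref{section_composition}, we describe the symmetric mapping class groups of two kinds of compositions (Propositions~\ref{prop_rational} and~\ref{prop_threefold}). Theorem~\ref{thm_four} is proved in Section~\ref{section_four}, and Theorem~\ref{thm_finiteness} in Section~\ref{section_finiteness}.

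\section{Preliminaries}\label{section_prelim}

All homeomorphisms below preserve orientation. We identify $\Sigma_0$ with $\C\cup\{\infty\}$, so that a nonconstant rational function is a covering $\Sigma_0\to\Sigma_0$. A \textit{meridian} of a deleted point of a surface is a based loop which is freely homotopic, in the punctured surface, to a small circle about that point.

\subsection{Lifts of subgroups}\label{section_lifts}

Let $p\colon\Sigma_g\to X$ be a covering and $\B$ a finite subset of $X$ which contains $\B(p)$. If $\varphi$ is symmetric, then every isotopy relative to $\B$ which starts at $\bar\varphi$ lifts to an isotopy which starts at $\varphi$. Two lifts of one homeomorphism differ by a covering transformation.

For a subgroup $H$ of $\Mod(X,\B)$, we denote by $p^\ast H\subset\SMod(p)$ the group of the classes of all lifts of representatives of elements of $H$. Elements of $H$ which do not lift contribute nothing to $p^\ast H$.

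\begin{lem}\label{lem_index}
\begin{enumerate}
\item The elements of $\Mod(X,\B)$ which lift form a subgroup of finite index.
\item We have $p^\ast\Mod(X,\B)=\SMod(p)$.
\item If $H$ has finite index in $\Mod(X,\B)$, then $p^\ast H$ has finite index in $\SMod(p)$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\Mod(X,\B)$ permutes the finitely many equivalence classes of coverings of $X$ of a given degree which are unbranched outside $\B$. The elements which lift form the stabilizer $L$ of the class of $p$. This proves (1).

The projection of a symmetric homeomorphism preserves $\B(p)$, so it is isotopic relative to $\B(p)$ to a homeomorphism which preserves $\B$. Lifting this isotopy gives (2). Thus lifting defines a surjection $L\to\SMod(p)/D(p)$. Since $p^\ast H$ is the preimage in $\SMod(p)$ of the image of $H\cap L$, we obtain (3).
\end{proof}

To recognize symmetric homeomorphisms, it is enough to look at general fibers.

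\begin{lem}\label{lem_fibers}
Let $\varphi$ be a self-homeomorphism of $\Sigma_g$. If $\varphi(p^{-1}(x))$ is a fiber of $p$ for all but finitely many $x\in X$, then $\varphi$ is symmetric for $p$.
\end{lem}

\begin{proof}
Suppose that $p(y)=p(y')$. Since $p$ is an open map, there are sequences $y_i\to y$ and $y_i'\to y'$ such that $p(y_i)=p(y_i')$ is not one of the exceptional points. Hence $p(\varphi(y))=p(\varphi(y'))$ by continuity, and $\varphi$ descends to a continuous self-map of $X$. The hypothesis also holds for $\varphi^{-1}$, so this map is a homeomorphism.
\end{proof}

\subsection{Braids traced out by a fiber}\label{section_fiber}

For a finite subset $C$ of $\Sigma_0$, let $\Conf_r(\Sigma_0-C)$ be the space of the subsets of $\Sigma_0-C$ with $r$ elements. A loop in this space based at $Z$ extends to an isotopy of $\Sigma_0$ which starts at the identity and fixes $C$. Taking the end of the isotopy gives the pushing homomorphism
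\[
\Delta\colon\pi_1(\Conf_r(\Sigma_0-C),Z)\longrightarrow\Mod(\Sigma_0,C\cup Z),
\]
where we multiply loops from right to left. By the Birman exact sequence, $\Delta$ is injective if $|C|\geq 3$, and its image has finite index if $|C|=3$ (see Sections~4.2 and~9.1 of~\cite{FM}).

Let $f$ be a rational function of degree $r$. Take a finite set $V\subset\Sigma_0$ which contains $\B(f)\cup f(C)$, and a point $t\notin V$. A loop $\gamma$ in $\Sigma_0-V$ based at $t$ gives the loop $\tau\mapsto f^{-1}(\gamma(\tau))$ in $\Conf_r(\Sigma_0-C)$. We denote its image under $\Delta$ by $\Delta_f(\gamma)$, and put
\[
H(f,C,t)=\Delta_f\bigl(\pi_1(\Sigma_0-V,t)\bigr)\subset\Mod(\Sigma_0,C\cup f^{-1}(t)).
\]
This group does not depend on $V$, because every loop can be moved off finitely many further points. If $h_\tau$ is an isotopy which starts at the identity, fixes $V$, and satisfies $h_\tau(t)=\gamma(\tau)$, then $\Delta_f(\gamma)$ is represented by the end of the lift of $h_\tau$ through $f$ which starts at the identity.

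The next lemma is known; it goes back to Libgober's work on trinomials (see~\cite{EL}). We include the short proof.

\begin{lem}\label{lem_trinomial}
For $r\geq 3$, put $f_r(z)=z^{r-1}(r-(r-1)z)$. Then $\B(f_r)=\{0,1,\infty\}$, the points $\infty$, $0$, and $1$ have $1$, $2$, and $r-1$ preimages respectively, and
\[
H(f_r,\emptyset,\tfrac12)=\Mod(\Sigma_0,f_r^{-1}(\tfrac12)).
\]
\end{lem}

\begin{proof}
The first two assertions follow from $f_r'(z)=r(r-1)z^{r-2}(1-z)$, $f_r(0)=0$, and $f_r(1)=1$.

Put $Z=f_r^{-1}(\frac12)$. The component of $f_r^{-1}([0,\frac12])$ through $0$ is a star with $r-1$ edges whose tips lie in $Z$. The component of $f_r^{-1}([\frac12,1])$ through $1$ is a real interval $\alpha$. It joins a tip $z_{r-1}\in(0,1)$ of the star to the remaining point $z_r>1$ of $Z$, and meets the star only at $z_{r-1}$. Every other component of these two preimages is an arc which contains just one point of $Z$. Therefore a loop which runs along $[0,\frac12]$ and encircles $0$ gives the rotation $\delta$ of the star by one step. A loop which runs along $[\frac12,1]$ and encircles $1$ gives the half-twist along $\alpha$.

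Number the tips $z_1,\dots,z_{r-1}$ cyclically, and join $z_i$ to $z_{i+1}$ by an arc close to the star for $1\leq i\leq r-2$. These arcs and $\alpha$ form a chain, and the half-twists $\sigma_1,\dots,\sigma_{r-1}$ along them generate $\Mod(\Sigma_0,Z)$. Up to inversion, $\delta$ is the product of $\sigma_1,\dots,\sigma_{r-2}$ in increasing or decreasing order. So the group generated by $\delta$ and $\sigma_{r-1}$ contains the product of $\sigma_1,\dots,\sigma_{r-1}$ in increasing or decreasing order. Every $\sigma_i$ is conjugate to $\sigma_{r-1}$ by a power of this product, and the lemma follows.
\end{proof}

\subsection{Quoted results}\label{section_quoted}

We use the following four theorems. A covering of degree $N$ is \textit{simple} if each of its fibers has at least $N-1$ points.

\begin{thm}[\cite{BH2,MH}; see also \cite{MW}]\label{thm_BH}
If $p\colon\Sigma_g\to X$ is a regular covering and $g\geq 2$, then $\lambda_p$ is an isomorphism.
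\end{thm}

\begin{thm}[\cite{Hilden}; see also \cite{BE}]\label{thm_Hilden}
For every $h\geq 1$, there is a simple covering $q\colon\Sigma_h\to\Sigma_0$ of degree $3$ such that $\SMod(q)=\Mod_h$.
\end{thm}

\begin{thm}[\cite{Belyi}]\label{thm_Belyi}
For every finite subset $V$ of $\overline{\Q}\cup\{\infty\}$, there is a nonconstant rational function $\beta$ such that $\B(\beta)\cup\beta(V)\subset\{0,1,\infty\}$.
\end{thm}

\begin{thm}[a special case of Lemma~1.5 in \cite{Nori}]\label{thm_Nori}
Let $\pi\colon Y\to Y'$ be a smooth surjective morphism of smooth connected complex varieties whose fibers are connected. Then, for all $y$ in a nonempty Zariski open subset of $Y'$, the sequence
\[
\pi_1(\pi^{-1}(y))\longrightarrow\pi_1(Y)\longrightarrow\pi_1(Y')\longrightarrow 1
\]
is exact.
\end{thm}

We also use that a group is of type $F_m$ (resp.\ $FP_m$) if and only if a given subgroup of finite index is, and that a group $G$ of type $FP_m$ has finite-dimensional $H_i(G;\Q)$ for $i\leq m$ (see~\cite{Geoghegan}).

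\section{Finiteness properties for a subgroup of the braid group of a punctured 2-sphere}\label{section_braid}

In this section, we fix integers $r\geq 2$ and $a\geq 1$. Let $A$ be the set of the $a$-th roots of unity, and put
\[
C=A\cup\{0,\infty\},\qquad Y=\Conf_r(\Sigma_0-C).
\]
We identify a point $Z$ of $Y$ with the monic polynomial whose set of roots is $Z$. Then $Y$ is the complement of a hypersurface in $\C^r$. In particular, it is a smooth connected affine variety of dimension $r$. The Fadell--Neuwirth fibrations show that $Y$ is aspherical and, since $\chi(\Sigma_0-C)=-a$, that
\begin{equation}\label{eq_euler}
\chi(Y)=\frac{(-1)^r}{r!}\,a(a+1)\cdots(a+r-1)\neq 0.
\end{equation}

Define $u\colon Y\to\C^\ast$ by $u(Z)=\prod_{z\in Z}z$. Moving one point around $0$ shows that $u_\ast\colon\pi_1(Y)\to\pi_1(\C^\ast)=\Z$ is surjective. We denote its kernel by $K_{r,a}$.

\begin{prop}\label{prop_K}
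The group $K_{r,a}$ is of type $F_{r-1}$, and $H_r(K_{r,a};\Q)$ has infinite dimension. In particular, $K_{r,a}$ is not of type $FP_r$.
\end{prop}

\begin{proof}
The infinite cyclic covering space
\[
\widetilde Y=\{(Z,\theta)\in Y\times\R\mid u(Z)=|u(Z)|e^{i\theta}\}
\]
of $Y$ is a classifying space for $K_{r,a}$. Let $T\subset Y$ be the set of the configurations contained in the unit circle, and let $\widetilde T$ be its preimage in $\widetilde Y$. Then $\widetilde T$ is a closed submanifold of real codimension $r$. By general position, the pair $(\widetilde Y,\widetilde Y-\widetilde T)$ is $(r-1)$-connected.

We claim that $\widetilde Y-\widetilde T$ has the homotopy type of a finite complex. Consider the flow
\[
\rho_\tau(z)=z\exp\bigl(i\tau(\log|z|)^2\bigr)\qquad(\tau\in\R)
\]
on $\C^\ast$. It fixes the unit circle pointwise, so it fixes $A$ and acts on $Y$. The function $w(Z)=\sum_{z\in Z}(\log|z|)^2$ is invariant under this action, is positive exactly on $Y-T$, and satisfies $u(\rho_\tau(Z))=e^{i\tau w(Z)}u(Z)$. Put
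\[
W=\{Z\in Y-T\mid u(Z)\text{ is a positive real number}\}.
\]
Then the map
\[
W\times\R\longrightarrow\widetilde Y-\widetilde T,\qquad (Z,\theta)\longmapsto\bigl(\rho_{\theta/w(Z)}(Z),\theta\bigr)
\]
is a homeomorphism, whose inverse is $(Z,\theta)\mapsto(\rho_{-\theta/w(Z)}(Z),\theta)$. The set $W\subset\C^r$ is semialgebraic, since it is the image of a semialgebraic set of ordered configurations under the elementary symmetric functions. A semialgebraic set has the homotopy type of a finite complex (see Chapter~9 of~\cite{BCR}), so the claim follows.

Up to homotopy, $\widetilde Y$ is therefore obtained from a finite complex by attaching cells of dimension at least $r$. Hence $K_{r,a}$ is of type $F_{r-1}$, and $H_i(\widetilde Y;\Q)$ has finite dimension for $i\leq r-1$.

The affine variety $Y$ has the homotopy type of a complex of dimension at most $r$, so $H_i(\widetilde Y;\Q)=0$ for $i>r$. Suppose that $H_r(\widetilde Y;\Q)$ has finite dimension. Then all terms of the Wang exact sequence
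\[
\cdots\longrightarrow H_i(\widetilde Y;\Q)\longrightarrow H_i(\widetilde Y;\Q)\longrightarrow H_i(Y;\Q)\longrightarrow H_{i-1}(\widetilde Y;\Q)\longrightarrow\cdots
\]
have finite dimension, and we get $\chi(Y)=\chi(\widetilde Y)-\chi(\widetilde Y)=0$. This contradicts~\eqref{eq_euler}.
\end{proof}

The next proposition shows that the fiber of a single rational function traces out all of $K_{r,a}$.

\begin{prop}\label{prop_pencil}
There exists a rational function $f\in\Q(z)$ of degree $r$ such that $H(f,C,t)$ is isomorphic to $K_{r,a}$ for every $t\notin\B(f)\cup f(C)$.
\end{prop}

\begin{proof}
Write a point of $Y$ as $z^r+c_{r-1}z^{r-1}+\cdots+c_1z+c_0$, and let
\[
\pi\colon Y\longrightarrow Y'=\C^{r-2}\times\C^\ast
\]
be the map which forgets the coefficient $c_1$. It is smooth, because $Y$ is open in $Y'\times\C$. Since $c_0=(-1)^ru$, the kernel of $\pi_\ast\colon\pi_1(Y)\to\pi_1(Y')$ is $K_{r,a}$.

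For $y\in Y'$, let $F_y$ be the monic polynomial with the coefficients $y$ and with $c_1=0$. Put $f_y(z)=F_y(z)/z$. Since $F_y(0)\neq 0$ and $r\geq 2$, the function $f_y$ has degree $r$ and $f_y(0)=f_y(\infty)=\infty$. For $t\in\C$, the set of the roots of $F_y(z)-tz$ is $f_y^{-1}(t)$. Thus the map $t\mapsto f_y^{-1}(t)$ identifies
\[
\Sigma_0-\bigl(\B(f_y)\cup f_y(C)\bigr)
\]
with $\pi^{-1}(y)$. In particular, every fiber of $\pi$ is nonempty and connected.

The points with rational coordinates are Zariski dense in $Y'$. By Theorem~\ref{thm_Nori}, there is such a point $y$ for which the image of $\pi_1(\pi^{-1}(y))$ in $\pi_1(Y)$ is $K_{r,a}$. For $f=f_y$, this says that $H(f,C,t)=\Delta(K_{r,a})$. Finally, $\Delta$ is injective because $|C|\geq 3$.
\end{proof}

\section{Group structures of symmetric mapping class groups via compositions of coverings}\label{section_composition}

\subsection{Composition with rational functions}\label{section_rational}

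In this subsection, we consider the following situation.
\begin{itemize}
\item The objects $f$, $C$, $V$, and $t$ are as in Section~\ref{section_fiber}. We put $H=H(f,C,t)$ and $\B=C\cup f^{-1}(t)$.
\item The map $p\colon\Sigma_g\to\Sigma_0$ is a covering with $\B(p)\subset\B$.
\item The map $\beta$ is a nonconstant rational function with $\B(\beta)\cup\beta(V)\subset\{0,1,\infty\}$, and the point $s=\beta(t)$ does not lie in $\{0,1,\infty\}$.
\end{itemize}
Put $\cQ=\{0,1,\infty,s\}$, and let $P$ be the composition
\[
P\colon\Sigma_g\stackrel{p}{\longrightarrow}\Sigma_0\stackrel{f}{\longrightarrow}\Sigma_0\stackrel{\beta}{\longrightarrow}\Sigma_0.
\]
Then $\B(P)\subset\cQ$, and $\beta\circ f$ is unbranched over $s$.

We say that $p$ is \textit{transitive over $t$} if the monodromies of all meridians of the points of $f^{-1}(t)$ generate a transitive group of permutations of a general fiber of $p$. This holds if $\B(p)\subset f^{-1}(t)$, because the meridians of the branch points generate $\pi_1(\Sigma_0-\B(p))$. It also holds if some point of $f^{-1}(t)$ has only one preimage under $p$.

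\begin{prop}\label{prop_rational}
\begin{enumerate}
\item The group $p^\ast H$ is a subgroup of finite index in $\SMod(P)$.
\item Assume that $\B(P)=\cQ$, that $p$ is transitive over $t$, and that the projection of every symmetric homeomorphism for $P$ fixes $s$. Then $\SMod(P)\subset\SMod(p)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $V'=\beta^{-1}(\{0,1,\infty\})$ and $\Gamma=\pi_1(\Sigma_0-V',t)$. Since $V\subset V'$, we have $H=\Delta_f(\Gamma)$. Since $\beta$ restricts to an unbranched covering of $\Sigma_0-\{0,1,\infty\}$, the subgroup $\beta_\ast(\Gamma)$ has finite index in $\pi_1(\Sigma_0-\{0,1,\infty\},s)$.

For a loop $\gamma$ which represents an element of $\Gamma$, take an isotopy $k_\tau$ of $\Sigma_0$ which starts at the identity, fixes $0$, $1$, and $\infty$, and satisfies $k_\tau(s)=\beta(\gamma(\tau))$. Lift it through $\beta$ to an isotopy $h_\tau$, and then through $f$ to an isotopy $\widetilde h_\tau$, both starting at the identity. The isotopy $h_\tau$ fixes $V'$, and $h_\tau(t)=\gamma(\tau)$ by the uniqueness of path lifting. Therefore $\widetilde h_1$ represents $\Delta_f(\gamma)$. If $\varphi$ is a lift of $\widetilde h_1$ through $p$, then
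\begin{equation}\label{eq_lift}
P\circ\varphi=k_1\circ P,
\end{equation}
so $\varphi$ is symmetric for $P$. Isotopies relative to $\B$ lift through $p$, so every element of $p^\ast H$ is represented by such a $\varphi$. This shows that $p^\ast H\subset\SMod(P)$.

Let $\Gamma_0\subset\Gamma$ consist of the elements $\gamma$ for which $\Delta_f(\gamma)$ lifts through $p$. It has finite index by Lemma~\ref{lem_index}~(1). Hence the group $\Pi=\Delta(\beta_\ast(\Gamma_0))$, which consists of the corresponding classes of $k_1$, has finite index in $\Mod(\Sigma_0,\cQ)$. By Lemma~\ref{lem_index}~(3), $P^\ast\Pi$ has finite index in $\SMod(P)$. By~\eqref{eq_lift}, each element of $\Pi$ has a lift through $P$ whose class lies in $p^\ast H$, and its other lifts differ from that one by covering transformations of $P$. Thus $P^\ast\Pi\subset D(P)\cdot p^\ast H$. Since $D(P)$ is finite, $p^\ast H$ has finite index in $\SMod(P)$.

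(2) For $x\in\Sigma_0-\cQ$, let $M_x$ be the group of permutations of $P^{-1}(x)$ generated by the monodromies of all meridians of $s$ in $\Sigma_0-\cQ$ based at $x$. We claim that the orbits of $M_x$ are the fibers of $p$ contained in $P^{-1}(x)$.

Since $\beta\circ f$ is unbranched over $s$, every lift of a meridian of $s$ through $\beta\circ f$ is closed. So $M_x$ preserves $p^{-1}(z)$ for each $z\in(\beta\circ f)^{-1}(x)$. Conversely, a meridian of a point of $f^{-1}(t)$ based at $z$ can be taken to be a meridian in the complement of $(\beta\circ f)^{-1}(\cQ)$, and it then projects to a meridian of $s$. Since $p$ is transitive over $t$, the group $M_x$ is transitive on $p^{-1}(z)$. This proves the claim.

Now let $\varphi$ be symmetric for $P$. Its projection $\bar\varphi$ preserves $\cQ$ and fixes $s$, so it carries the meridians of $s$ based at $x$ to those based at $\bar\varphi(x)$. Hence $\varphi$ carries the orbits of $M_x$ to the orbits of $M_{\bar\varphi(x)}$. By the claim and Lemma~\ref{lem_fibers}, $\varphi$ is symmetric for $p$.
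\end{proof}

\subsection{Composition with a simple 3-fold covering}\label{section_threefold}

The next proposition replaces an arbitrary base surface by the 2-sphere.

\begin{prop}\label{prop_threefold}
Let $p\colon\Sigma_g\to X$ be a covering of a surface $X$ of positive genus. Then there exists a simple covering $q\colon X\to\Sigma_0$ of degree $3$ such that $\SMod(q\circ p)=\SMod(p)$.
\end{prop}

\begin{proof}
Take $q$ as in Theorem~\ref{thm_Hilden}. After composing $q$ with a self-homeomorphism of $X$, we may assume that $q$ is injective on $\B(p)$ and that $q(\B(p))$ is disjoint from $\B(q)$. Let $N$ be the degree of $p$.

First, let $\varphi$ be symmetric for $q\circ p$. The points of $\B(q)$ have exactly $2N$ preimages under $q\circ p$, and all other points have more. So the projection of $\varphi$ preserves $\B(q)$. Let $\mu$ be a meridian of a point of $\B(q)$ in $\Sigma_0-\B(q\circ p)$, based at $x$. Its monodromy on $q^{-1}(x)$ is a transposition and has one fixed point $z$. The lift of $\mu$ at $z$ is a meridian of a point outside $\B(p)$. Hence the fixed point set of the monodromy of $\mu$ on $(q\circ p)^{-1}(x)$ is exactly $p^{-1}(z)$. Replacing $\mu$ by its conjugates, we obtain every $z\in q^{-1}(x)$ in this way. The homeomorphism $\varphi$ permutes these fixed point sets, so it is symmetric for $p$ by Lemma~\ref{lem_fibers}.

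Conversely, let $\varphi$ be symmetric for $p$, with projection $\psi$. By the choice of $q$, there is an isotopy $\psi_\tau$ of $X$ such that $\psi_0$ is symmetric for $q$ and $\psi_1=\psi$. If $\B(p)$ is empty, we lift this isotopy and are done. Otherwise we correct it as follows.

Order the points of $\B(p)$ to form a tuple $\mathbf b$ of length $\ell$. Let $E$ be the space of the ordered $\ell$-tuples of distinct points of $X$. Let $U\subset E$ consist of the tuples whose images under $q$ are distinct and lie outside $\B(q)$. The path $c(\tau)=\psi_\tau(\mathbf b)$ in $E$ has both endpoints in $U$, since $\psi_0$ preserves $U$ and $\psi$ preserves $\B(p)$. For the complex structure on $X$ which makes $q$ holomorphic, $E-U$ is a proper analytic subset of $E$. So $c$ is homotopic, relative to its endpoints, to a path $c'$ in $U$.

Extend the motion $q\circ c'$ to an isotopy of $\Sigma_0$ which starts at the identity and fixes $\B(q)$. Its lift $\widetilde k_\tau$ through $q$ which starts at the identity satisfies $\widetilde k_\tau(c(0))=c'(\tau)$. Put $\psi'=\widetilde k_1\circ\psi_0$. Then $\psi'$ is symmetric for $q$, and $\psi'(\mathbf b)=\psi(\mathbf b)$. The isotopy from $\psi'$ to $\psi$ through $\psi_0$ moves $\mathbf b$ along a null-homotopic loop in $E$. Since evaluation at $\mathbf b$ is a fibration from the homeomorphism group of $X$ to $E$, the homeomorphisms $\psi$ and $\psi'$ are isotopic relative to $\B(p)$. Lifting this isotopy through $p$, we see that $\varphi$ is isotopic to a lift of $\psi'$. Such a lift is symmetric for $q\circ p$.
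\end{proof}

\section{Symmetric mapping class groups of coverings with four branch points}\label{section_four}

Throughout this section, we assume that $g\geq 2$.

\subsection{Main theorem for coverings with four branch points}

Recall the polynomial $f_r$ from Lemma~\ref{lem_trinomial}. The explicit form of Theorem~\ref{thm_four} is as follows.

\begin{thm}\label{thm_explicit}
Let $p\colon\Sigma_g\to\Sigma_0$ be a covering of degree $N$, and let $r$ be an integer with $(r-4)N>2g-2$. Assume that $\B(p)\subset f_r^{-1}(\frac12)$. Then the covering $P=f_r\circ p$ satisfies $\B(P)=\{0,1,\infty,\frac12\}$ and $\SMod(P)=\SMod(p)$.
\end{thm}

\begin{proof}
We are in the situation of Section~\ref{section_rational} with $f=f_r$, $C=\emptyset$, $V=\{0,1,\infty\}$, $\beta(z)=z$, and $s=t=\frac12$. By Lemma~\ref{lem_trinomial} and Lemma~\ref{lem_index}~(2), we have $p^\ast H=\SMod(p)$. Hence $\SMod(p)\subset\SMod(P)$ by Proposition~\ref{prop_rational}~(1).

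By Lemma~\ref{lem_trinomial} and the Riemann--Hurwitz formula for $p$, the numbers of the preimages of $\infty$, $0$, $\frac12$, and $1$ under $P$ are
\[
N,\qquad 2N,\qquad (r-2)N+2-2g,\qquad (r-1)N,
\]
respectively. By our assumptions on $r$ and $g$, these numbers are strictly increasing, and they are less than the degree $rN$ of $P$. Thus all four points are branch points, and the projection of a symmetric homeomorphism for $P$ fixes each of them. Since $\B(p)\subset f_r^{-1}(\frac12)$, the covering $p$ is transitive over $\frac12$. Proposition~\ref{prop_rational}~(2) gives $\SMod(P)\subset\SMod(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_four}]
(1) By Proposition~\ref{prop_threefold}, we may assume that $X=\Sigma_0$. Let $N$ be the degree of $p$, and take $r\geq|\B(p)|$ with $(r-4)N>2g-2$. Composing $p$ with a self-homeomorphism of $\Sigma_0$ does not change $\SMod(p)$, so we may assume that $\B(p)\subset f_r^{-1}(\frac12)$. Then Theorem~\ref{thm_explicit} applies.

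(2) Apply the same argument to the covering of Theorem~\ref{thm_Hilden} with $h=g$. It has degree $3$ and $2g+4$ branch points. We can take $r=2g+4$, since $(r-4)\cdot 3=6g>2g-2$. The resulting covering has degree $3r=6g+12$.
\end{proof}

\subsection{Affine representatives of mapping classes}

Regard $\Sigma_0$ as the quotient of $\R^2/\Z^2$ by $x\mapsto-x$. This flat surface is tiled by two squares and has a set $\cQ$ of four cone points. Every element of $\Mod(\Sigma_0,\cQ)$ is represented by a map $x\mapsto Mx+v$ with $M\in\mathrm{SL}_2(\Z)$ and $v\in\frac12\Z^2$ (see Section~2.2 of~\cite{FM}). So Theorem~\ref{thm_four} has the following geometric form.

\begin{cor}\label{cor_affine}
For every $g\geq 2$, the surface $\Sigma_g$ has a flat structure, tiled by $12g+24$ squares and with cone angles in $\pi\Z$, whose group of orientation-preserving affine self-homeomorphisms maps onto $\Mod_g$.
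\end{cor}

\begin{proof}
Take $P$ as in Theorem~\ref{thm_four}~(2), arrange that $\B(P)=\cQ$, and pull back the flat structure by $P$. Every mapping class has a symmetric representative, and its projection is isotopic relative to $\cQ$ to an affine map. Lifting the isotopy gives an affine representative.
\end{proof}

We remark that this flat structure has cone points of angle $\pi$, and that isotopies of $\Sigma_g$ are not required to fix them.

\section{Finiteness properties for the symmetric mapping class groups}\label{section_finiteness}

\subsection{Main theorem for the finiteness properties}

We deduce Theorem~\ref{thm_finiteness} from the following result, which starts from an arbitrary regular covering of the 2-sphere.

\begin{thm}\label{thm_general}
Let $p\colon\Sigma_g\to\Sigma_0$ be a regular covering with $b$ branch points, where $g\geq 2$, and let $1\leq m\leq b-4$. Then there exists a covering $R\colon\Sigma_0\to\Sigma_0$ such that $P=R\circ p$ has the following properties.
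\begin{enumerate}
\item The covering $P$ has exactly four branch points.
\item The group $\SMod(P)$ is of type $F_m$ and is not of type $FP_{m+1}$.
\item If some point has only one preimage under $p$, then $\SMod(P)\subset\SMod(p)$.
\end{enumerate}
\end{thm}

For example, the balanced superelliptic covering of degree $k$ and genus $g=n(k-1)$ is regular and has $2n+2$ branch points, each with one preimage. So for $1\leq m\leq 2n-2$, the finitely presented group of~\cite{HO} contains a symmetric mapping class group which is of type $F_m$ and not of type $FP_{m+1}$.

\begin{proof}[Proof of Theorem~\ref{thm_general}]
Put $r=m+1\geq 2$ and $a=b-r-2\geq 1$. Let $C$ be the set in Section~\ref{section_braid} and $f$ the function in Proposition~\ref{prop_pencil}. The set $V=\B(f)\cup f(C)$ lies in $\overline{\Q}\cup\{\infty\}$. Let $\beta_0$ be a function given by Theorem~\ref{thm_Belyi} for $V$, and put
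\[
\beta=j\circ\beta_0,\qquad\text{where}\quad j(z)=\frac{4(z^2-z+1)^3}{27z^2(z-1)^2}.
\]
The function $j$ maps $\{0,1,\infty\}$ to $\infty$, has $\B(j)=\{0,1,\infty\}$, and is ramified at every preimage of these three points. Hence $\B(\beta)\cup\beta(V)\subset\{0,1,\infty\}$, and $\beta$ is ramified at every preimage of $0$, $1$, and $\infty$.

Take a point $t$ such that $s=\beta(t)\notin\{0,1,\infty\}$. Then $t\notin V$, and $\B=C\cup f^{-1}(t)$ has $a+2+r=b$ points. After composing $p$ with a self-homeomorphism of $\Sigma_0$, which we absorb into $R$, we may assume that $\B(p)=\B$. If some point has only one preimage under $p$, we also arrange that such a point lies in $f^{-1}(t)$. Put $R=\beta\circ f$ and $P=R\circ p$. We are now in the situation of Section~\ref{section_rational}.

The points $0$, $1$, and $\infty$ are branch points of $\beta$, and $R$ maps the branch points of $p$ in $f^{-1}(t)$ to $s$. So $\B(P)=\{0,1,\infty,s\}$, which proves (1).

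The group $H=H(f,C,t)$ is isomorphic to $K_{r,a}$ by Proposition~\ref{prop_pencil}. Since $p$ is regular and $\B(p)=\B$, Theorem~\ref{thm_BH} gives an exact sequence
\[
1\longrightarrow D(p)\longrightarrow p^\ast H\longrightarrow H\cap\LMod(p)\longrightarrow 1.
\]
The group $D(p)$ is finite, and $\Mod_g$ has a torsion-free subgroup of finite index (see Section~6.4 of~\cite{FM}). So a subgroup of finite index in $p^\ast H$ is isomorphic to a subgroup of finite index in $K_{r,a}$. By Proposition~\ref{prop_rational}~(1), the same subgroup has finite index in $\SMod(P)$. Since $r=m+1$, assertion (2) follows from Proposition~\ref{prop_K}.

It remains to prove (3). The covering $P$ is ramified at every preimage of $0$, $1$, and $\infty$. Since $\beta$ has degree at least $6$ and is unbranched over $s$, there is a point $t'\neq t$ with $\beta(t')=s$. We have $t'\notin V$, so $f\circ p$ is unbranched over $t'$. Thus $s$ is the only branch point of $P$ with an unramified preimage, and the projection of every symmetric homeomorphism for $P$ fixes $s$. Under the assumption of (3), $p$ is transitive over $t$. Therefore Proposition~\ref{prop_rational}~(2) gives $\SMod(P)\subset\SMod(p)$.
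\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_finiteness}]
Apply Theorem~\ref{thm_general} to the hyperelliptic covering, for which $b=2g+2$. For $m=1$, the group $\SMod(P)$ is not of type $FP_2$, and so it is not finitely presented.
\end{proof}

\subsection{The kernel of the lifting homomorphism}

Finally, we show that the description of the kernel given by Birman and Wajnryb~\cite{BW} for simple 3-fold coverings has no analogue for general coverings.

\begin{cor}\label{cor_kernel}
For every $g\geq 2$, there exists a covering $P\colon\Sigma_g\to\Sigma_0$ with four branch points such that
\begin{enumerate}
\item $\ker\lambda_P$ is not the normal closure in $\LMod(P)$ of a finite set, and
\item $\ker\lambda_P$ is not generated by its periodic and reducible elements. In particular, it is not generated by multitwists.
\end{enumerate}
\end{cor}

\begin{proof}
Take $P$ as in Theorem~\ref{thm_finiteness} with $m=1$. The group $\LMod(P)$ is finitely presented. Since $D(P)$ is finite, the quotient $\SMod(P)/D(P)$ is not finitely presented. This proves (1).

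The mapping class group of the 2-sphere with four marked points is isomorphic to $(\Z/2\Z)^2\rtimes\mathrm{PSL}_2(\Z)$. It acts transitively on the isotopy classes of essential simple closed curves, with virtually cyclic stabilizers. So its finite index subgroup $\LMod(P)$ has finitely many conjugacy classes of periodic elements and finitely many orbits of curves, and the stabilizer of each curve in $\ker\lambda_P$ is finitely generated. It follows that the subgroup generated by the periodic and reducible elements of $\ker\lambda_P$ is the normal closure in $\LMod(P)$ of a finite set. By (1), it is a proper subgroup of $\ker\lambda_P$.
\end{proof}

\end{document}
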